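\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{d_{\mathrm{MTD}}}
\newcommand{\ds}{d_{\SE}}

\title{The exact sample complexity of orbit recovery under rigid motions}
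\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much unknown translations add to the cost of recovering a signal from randomly rotated copies in noise of variance $\sigma^2\to\infty$. Let $d$ be the number of moments needed when only rotations act. For signals with a non-vanishing boundary correlation, Balanov, Bendory and Edidin bounded the sample complexity between $\sigma^{2d}$ and $\sigma^{2d+4}$, both for orbit recovery under $\SE(n)$ and for multi-target detection (MTD). We remove the boundary assumption and show that the two problems have different answers.

Under $\SE(n)$, the sample complexity is exactly $\omega(\sigma^{2d})$ whenever $d\ge2$, for every signal and every rotation distribution, even if the translation distribution is unknown. For MTD with $d\ge 3$ we give a formula for the exact exponent. It holds in dimensions $n\le4$, and in all dimensions if copies may be cut by the edge of the observation. Each of the orders $\sigma^{2d}$, $\sigma^{2d+2}$ and $\sigma^{2d+4}$ occurs, and the last requires the rotational mean of the signal to vanish. For the simplified model of cryo-electron tomography, the known range from $\sigma^6$ to $\sigma^{10}$ narrows to exactly $\sigma^8$ for a generic volume, while certain volumes do need $\sigma^{10}$.
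\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem setup}

A signal $f:\R^n\to\R$, supported in a ball, is to be estimated up to rotation from $N$ copies. Each copy is rotated at random, moved to an unknown position, and corrupted by white noise of variance $\sigma^2$. In \emph{orbit recovery under $\SE(n)$}, every copy has its own observation. In \emph{multi-target detection} (MTD), all the copies lie in one large observation. The second model is an idealization of a tomogram in cryo-electron tomography (cryo-ET). We work in the regime $\sigma\to\infty$, where individual copies can be neither located nor aligned.

\subsection{Moments and autocorrelations}

Without translations the problem is well understood. If $d$ is the least order such that the $\SO(n)$ moments up to order $d$ determine the orbit of $f$, then $N/\sigma^{2d}\to\infty$ is necessary and sufficient~\cite{APS,Bandeira}. Translations can be eliminated by integrating a moment over all shifts, which produces an \emph{autocorrelation} but loses information.

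Balanov, Bendory and Edidin~\cite{BBE} showed that two additional orders make up for this loss, provided that $f$ is continuous on its ball of support and that its values at antipodal boundary points have non-zero correlation. Their main theorem \cite[Theorem 1.3; formally, Theorems 4.6 and 5.7]{BBE} states that, in both models, the sample complexity $N^*$ satisfies
\begin{equation}\label{eq:old}
\omega(\sigma^{2d})\le N^*\le\omega(\sigma^{2d+4}).
\end{equation}
They left the true exponent open. Their assumption also excludes every signal that tends to zero at the boundary.

\subsection{Questions and main contributions}

\paragraph{The rigid motion group.} We start from the following question.
\begin{quote}\emph{Do unknown translations make orbit recovery harder?}\end{quote}
For separate observations they do not. We prove that the second moment of the data identifies the translation distribution, which can then be divided out of all the other moments.

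\begin{thm}[Informal; see Theorem~\ref{thm:SE}]
For every signal and rotation distribution with $d\ge2$, the sample complexity under $\SE(n)$ is $\omega(\sigma^{2d})$.
\end{thm}

\paragraph{Multi-target detection.} It is then natural to expect the same for MTD.
\begin{quote}\emph{Is the factor $\sigma^4$ in \eqref{eq:old} an artifact of the method?}\end{quote}
The answer depends on the rotational mean $m$ of the signal, which is non-zero whenever $\int f\ne0$. Put $q=1$ if $m\ne0$ and $q=2$ if $m=0$.

\begin{thm}[Informal; see Theorem~\ref{thm:MTD} and Proposition~\ref{prop:examples}]
Let $d\ge3$ and $n\le4$. The sample complexity of MTD is $\omega(\sigma^{2r})$, where $r$ is the least order such that the autocorrelations up to order $r$ and the $\SO(n)$ moments up to order $r-q$ together determine the orbit. Thus $d\le r\le d+q$. Each of the values $d$, $d+1$, $d+2$ occurs.
\end{thm}

So the upper bound in \eqref{eq:old} improves by a factor $\sigma^2$ when $m\neq0$, and cannot be improved in general. The improvement uses the fact that copies exclude one another, and autocorrelations of a single copy cannot always achieve it. The lower bound applies to all estimators. Neither theorem assumes continuity, genericity, or any boundary behavior of $f$.

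\paragraph{Work structure.} Section~\ref{sec:problems} defines the models and reviews earlier work. Section~\ref{sec:extract} contains the algebraic results. Sections~\ref{sec:SE} and~\ref{sec:MTD} give the sample complexity of the two models. Section~\ref{sec:outlook} treats cryo-ET and lists the cases that remain open. The proofs are in the appendices.

\section{Problem statements}\label{sec:problems}

\paragraph{Notation.} Throughout, $n\ge2$ and $\cB\subset\R^n$ is the closed ball of radius $R$ about the origin. We write $f_\cR(x)=f(\cR^{-1}x)$, $\check f(x)=f(-x)$ and $\hat f(k)=\int f(x)e^{-ik\cdot x}dx$. For $z\in(\R^n)^j$ and $t\in\R^n$ we put $z+t=(z_1+t,\dots,z_j+t)$. The set $\mathcal P(K)$ of probability measures on a compact space $K$ carries the weak topology. The symbols $W,W_i$ denote independent standard white noises.

\subsection{Signals, moments and autocorrelations}

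As in \cite[Problems 2.1, 2.3, 2.5]{BBE}, the signal lies in a finite-dimensional $\SO(n)$-invariant real subspace $V\subset L^2(\cB)$ and is extended by zero. The parameter is a pair $\theta=(f,\rho)$, where $\rho$ is the rotation distribution. It ranges over a compact set $\Theta\subset V\times\mathcal P(\SO(n))$ whose signals do not all lie in one orbit. The case of known $\rho$ is $\Theta=\Theta_0\times\{\rho\}$. A second parameter is always written $\theta'=(g,\rho')$, and we call it a \emph{competitor} of $\theta$ if $g\notin\SO(n)\cdot f$.

The moments, the autocorrelations and the rotational mean are
\[
M^{(j)}_\theta=\E_{\cR\sim\rho}\,f_\cR^{\otimes j},\qquad
A^{(j)}_\theta(z)=\int_{\R^n}M^{(j)}_\theta(z+t)\,dt,\qquad m_\theta=M_\theta^{(1)}.
\]
Knowing $A^{(j)}_\theta$ is equivalent to knowing the entire function
$\hat M^{(j)}_\theta(k_1,\dots,k_j)=\E\prod_a\hat f_\cR(k_a)$ on the subspace $k_1+\dots+k_j=0$.

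A list of quantities \emph{determines the orbit at $\theta$} if no competitor in $\Theta$ gives them the same values. Let $d=d(\theta)$ be the least order such that $M^{(1)},\dots,M^{(d)}$ determine the orbit at $\theta$. It is finite, because finitely many homogeneous invariant polynomials separate the orbits in $V$, and each of them is a linear function of a moment.

\subsection{Orbit recovery under the rigid motion group}

\begin{problem}\label{prob:SE}
Fix compact sets $K$ and $\cD\supset K+\cB$. We observe
\[
y_i=f_{\cR_i}(\cdot-t_i)+\sigma W_i\quad\text{on }\cD,\qquad i=1,\dots,N,
\]
where the $\cR_i\sim\rho$, the $t_i\sim\mu$ and the noises are all independent. The distribution $\mu\in\mathcal P(K)$ is an unknown nuisance parameter.
\end{problem}

This is \cite[Problem 2.3]{BBE} under the independence hypothesis \cite[Assumption 3.3]{BBE}. The rotation-only problem is the case $K=\{0\}$.

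\subsection{Multi-target detection}

Let $\lambda_{\max}$ be the supremum of the densities of $4R$-separated sets that are periodic under some lattice $\ell\Z^n$. This is the sphere-packing limit. Fix a known density $0<\lambda<\lambda_{\max}$.

\begin{problem}\label{prob:MTD}
Let $\cD$ be a centered cube of volume $(1+o(1))N/\lambda$. We observe
\[
y=\sum_i f_{\cR_i}(\cdot-x_i)+\sigma W\quad\text{on }\cD,
\]
where the $\cR_i\sim\rho$ and $W$ are independent. The centers $x_i$ are deterministic nuisance parameters with $|x_i-x_{i'}|\ge4R$ for $i\ne i'$. We consider two versions.
\begin{itemize}
\item \emph{Enclosed:} there are exactly $N$ centers, and every ball $x_i+\cB$ lies in $\cD$.
\item \emph{Windowed:} $(1+o(1))N$ of the centers lie in $\cD$, and copies may be cut by its faces.
\end{itemize}
\end{problem}

The enclosed version is the well-separated model of \cite{BBE}. The windowed version describes a field of view within a larger specimen, and contains the enclosed one.

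\subsection{Sample complexity}

Let $\sigma=\sigma_N\to\infty$. An estimator $\tilde f$ is \emph{consistent at $\theta$} if $\E\min_\cR\|\tilde f_\cR-f\|^2\to0$ for every admissible sequence of nuisance parameters.

\begin{definition}
A function $r:\Theta\to\mathbb N$ is \emph{achievable} if, for each integer $r_0$, there is one estimator that is consistent at all $\theta$ with $r(\theta)\le r_0$ whenever $N/\sigma^{2r_0}\to\infty$. The order $r(\theta)$ is \emph{necessary at $\theta$} if there is a $\theta'\in\Theta$ such that no estimator is consistent at both $\theta$ and $\theta'$ when $N=O(\sigma^{2r(\theta)})$. When both properties hold, the \emph{sample complexity at $\theta$} is $\omega(\sigma^{2r(\theta)})$.
\end{definition}

\subsection{Prior work}

The closest work is \cite{BBE}. From it we take the models, and the idea of spending two factors of an autocorrelation to mark the center of a copy. The lower bound in \eqref{eq:old} comes from revealing the positions~\cite{BKB}, an argument that cannot go beyond $\sigma^{2d}$. Autocorrelation analysis for MTD was developed in \cite{MTD19,MTDrot}, and extended to off-grid translations in \cite{Little}. Abraham et al.~\cite{Abraham} bound the sample complexity for specific random placements, in terms of the moments of an induced patch model.

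Cross terms between neighboring copies are modeled in \cite{Lan,KB,Zhang} in order to correct for crowding. Here we use them as a source of information. Recovering a shift distribution from a second moment goes back to cyclic multi-reference alignment~\cite{Aperiodic}, and a shift distribution is among the unknowns of the moment method in \cite{Shi}. Our examples rest on the classical fact that handedness in $\R^3$ can only be seen by four or more points; see \cite{HKL}.

\section{Extracting the rotational moments}\label{sec:extract}

The marker of \cite{BBE} is a pair of antipodal boundary points. We replace it by a quadratic expression in the Fourier domain that exists for every non-zero signal. It exists because, for $n\ge2$ and $k\ne0$, the lengths $|\xi|$ and $|\xi-k|$ are independent variables.

\begin{lem}[Quadratic marker]\label{lem:marker}
Let $f,g\in V$ be non-zero, and suppose that
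\begin{equation}\label{eq:power}
\int_{S^{n-1}}|\hat f(t\omega)|^2d\omega=\int_{S^{n-1}}|\hat g(t\omega)|^2d\omega\qquad\text{for all }t>0.
\end{equation}
For every $k\ne0$ there are finitely many $c_i\in\C$ and $\xi_i\in\R^n$ such that
\begin{equation}\label{eq:marker}
\sum_ic_i\,\hat u(\xi_i)\,\hat u(k-\xi_i)=1\qquad\text{for every rotation $u$ of $f$ or of $g$.}
\end{equation}
\end{lem}

The first consequence is the identifiability statement of \cite[Theorem 3.6]{BBE}, for signals in $V$ and with no assumption on the boundary.

\begin{thm}[Moments from autocorrelations]\label{thm:auto}
Let $j\ge1$. If $A^{(2)}_\theta=A^{(2)}_{\theta'}$ and $A^{(j+2)}_\theta=A^{(j+2)}_{\theta'}$, then $M^{(j)}_\theta=M^{(j)}_{\theta'}$.
\end{thm}

In Problem~\ref{prob:SE} we have more than the autocorrelations. The noiseless observations have moments $T^{(j)}_{\theta,\mu}(z)=\int M^{(j)}_\theta(z-t)\,\mu(dt)$, and from these the extraction costs no additional order.

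\begin{thm}[The second moment identifies the translations]\label{thm:trans}
Suppose that $T^{(2)}_{\theta,\mu}=T^{(2)}_{\theta',\mu'}$. Then either $f=g=0$ or $\mu=\mu'$. If also $T^{(j)}_{\theta,\mu}=T^{(j)}_{\theta',\mu'}$ for some $j\ge1$, then $M^{(j)}_\theta=M^{(j)}_{\theta'}$.
\end{thm}

These three results are proved in Appendix~\ref{app:extract}.

\section{Sample complexity under rigid motion}\label{sec:SE}

Define $\ds(\theta)=d(\theta)$, with one exception. If $d(\theta)=1$ and $m_\theta*\mu=m_{\theta'}*\mu'$ for some competitor $\theta'\in\Theta$ and some $\mu,\mu'\in\mathcal P(K)$, put $\ds(\theta)=2$.

\begin{thm}\label{thm:SE}
In Problem~\ref{prob:SE}, the sample complexity at every $\theta\in\Theta$ is $\omega(\sigma^{2\ds(\theta)})$. In particular, it is $\omega(\sigma^{2d})$ whenever $d\ge2$.
\end{thm}

The exception reflects the fact that a first moment cannot distinguish a blurred signal from a randomly shifted sharp one. The proof is in Appendix~\ref{app:SE}.

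\section{Sample complexity of multi-target detection}\label{sec:MTD}

\subsection{The exact exponent}

Let $q=q(\theta)$ be $1$ if $m_\theta\ne0$ and $2$ if $m_\theta=0$.

\begin{definition}
$\dm(\theta)$ is the least integer $r\ge3$ such that
\begin{equation}\label{eq:list}
A^{(1)},\dots,A^{(r)}\quad\text{and}\quad M^{(1)},\dots,M^{(r-q)}
\end{equation}
determine the orbit at $\theta$.
\end{definition}

Since $A^{(j)}$ is a function of $M^{(j)}$, we have
\[
d\le\dm\le\max\{3,\,d+q\}\le d+2.
\]

\begin{thm}\label{thm:MTD}
Consider Problem~\ref{prob:MTD}.
\begin{enumerate}
\item[(a)] The function $\dm$ is achievable in both versions.
\item[(b)] Suppose that $d(\theta)\ge3$ or $\dm(\theta)\ge4$. In the windowed version, $\dm(\theta)$ is necessary at $\theta$. The same holds in the enclosed version if $\dm=d$ or $qn\le2\dm$, which is always the case when $n\le4$.
\end{enumerate}
Under the conditions of (b), the sample complexity at $\theta$ is therefore $\omega(\sigma^{2\dm(\theta)})$.
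\end{thm}

When $q=1$, part (a) requires the moment $M^{(r-1)}$, which Theorem~\ref{thm:auto} does not provide. We obtain it by correlating $r-1$ points of one copy with one point of a neighboring copy. This cross term involves the unknown arrangement of the centers. We show that no separated arrangement of positive density can make it uninformative.

Part (b) follows from a two-point bound.

\begin{proposition}\label{prop:lower}
Let $q\in\{1,2\}$ and $r>q$. Let $\theta'$ be a competitor of $\theta$ such that
\[
M^{(j)}_\theta=M^{(j)}_{\theta'}\quad(j<r-q),\qquad A^{(j)}_\theta=A^{(j)}_{\theta'}\quad(j<r).
\]
If $q=2$, assume also that $m_\theta=m_{\theta'}=0$. In the windowed version, no estimator is consistent at both $\theta$ and $\theta'$ when $N=O(\sigma^{2r})$. In the enclosed version, this holds if in addition
\begin{equation}\label{eq:boundary}
N^{1-2/n}=O(\sigma^{2(r-q)}).
\end{equation}
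\end{proposition}

\begin{remark}\label{rem:boundary}
Condition \eqref{eq:boundary} cannot be dropped. Let $\rho$ be the point mass at the identity and $\Theta_0=\{f,-f\}$, where $-f$ is not a rotation of $f$. Suppose that $\int f=0$ and $\int x^{(1)}f\ne0$, where $x^{(1)}$ is the first coordinate. In the enclosed version, $\int_\cD x^{(1)}y$ has mean $\pm N\int x^{(1)}f$ and standard deviation of order $\sigma N^{1/2+1/n}$. It therefore identifies the sign once $N^{1-2/n}/\sigma^2\to\infty$. Together with Proposition~\ref{prop:lower} for $q=1$ and $r=2$, this gives the sample complexity $\omega(\sigma^{2n/(n-2)})$ for $n\ge5$. In high dimension, the boundary can thus produce fractional exponents.
\end{remark}

\subsection{All three exponents occur}

Let $h_0,\dots,h_n$ be continuous on $[0,R]$, with $h_0\neq0$ and $h_1,\dots,h_n$ linearly independent. Let $V$ consist of the functions
\begin{equation}\label{eq:example}
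f(x)=c\,h_0(|x|)+\sum_{a=1}^nh_a(|x|)\,\langle v_a,x\rangle,\qquad x\in\cB,
\end{equation}
with $c\in\R$ and $v_a\in\R^n$. Let $\Theta_0$ be a closed ball about $0$ in $V$, and let $\rho$ be Haar measure.

\begin{proposition}\label{prop:examples}
Let $f\in\Theta_0$ satisfy $\det(v_1,\dots,v_n)\ne0$. Then $d=n$. In both versions of MTD, the sample complexity at $f$ is $\omega(\sigma^{2d+4})$ if $c=0$, and $\omega(\sigma^{2d+2})$ if $c\ne0$.
\end{proposition}

If $h_0(R)=0$ and $h_1(R)\ne0$, these signals satisfy the assumptions of \cite{BBE}. Hence the upper bound in \eqref{eq:old} is attained in MTD for every $d\ge2$.

The lower bound in \eqref{eq:old} is attained too. Take $n=3$, Haar measure, and $\Theta_0=\{f,-f\}$, where $f$ is a non-negative bounded radial function times $3(x^{(3)})^2-|x|^2$, and $f\neq0$. The first two moments of $f$ and $-f$ agree, while $\int f^3\ne0$. So $d=\dm=3$.

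Finally, some signals of the form \eqref{eq:example} with $c\neq0$ are not determined by $A^{(1)},\dots,A^{(d+1)}$; see Remark~\ref{rem:cross}. The cross terms are therefore needed in Theorem~\ref{thm:MTD}(a). The results of this section are proved in Appendix~\ref{app:MTD}.

\section{Applications and outlook}\label{sec:outlook}

\subsection{Cryo-ET}

The simplified cryo-ET model of \cite{BBE} is the enclosed MTD problem with $n=3$. For Haar measure, and $V$ isomorphic to three or more copies of the spherical harmonics of degree at most $L\geq1$, the invariants of degree at most three separate generic orbits \cite[Theorem 2.2]{BEKK}. In this setting \cite[Corollary 7.1]{BBE} gives the range from $\sigma^6$ to $\sigma^{10}$. Call $f$ \emph{chiral} if its mirror image is not a rotation of $f$.

\begin{corollary}\label{cor:ET}
Let $n=3$, let $\rho$ be Haar measure, and let $\Theta_0$ be closed under reflections. Suppose that $d=3$ at $f$. Then the sample complexity under $\SE(3)$ is $\omega(\sigma^6)$. If $f$ is chiral and $\int f\ne0$, the sample complexity of MTD is $\omega(\sigma^8)$.
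\end{corollary}

All the conditions on $f$ hold generically in the spaces just described. By Proposition~\ref{prop:examples}, some chiral volumes of mean zero require $\omega(\sigma^{10})$.

\subsection{Open questions}

Theorem~\ref{thm:SE} settles the $\SE(n)$ problem in all cases. Theorem~\ref{thm:MTD} leaves two.
\begin{itemize}
\item If $d\le2$ and $\dm=3$, it only places the exponent between $d$ and $3$.
\item In the enclosed version with $qn>2\dm$ and $\dm>d$, which forces $n\ge5$, it only places the exponent between $d$ and $\dm$. Remark~\ref{rem:boundary} suggests that a different formula is needed there.
\end{itemize}
Our estimators minimize a distance over a compact set, and we make no claim about their running time. We also do not treat tomographic projections, or copies whose centers are closer than $4R$.

\appendix

\section{Proofs of the extraction results}\label{app:extract}

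\subsection{Proof of Lemma~\ref{lem:marker}}

\paragraph{Step 1: a minimal expansion.} Only finitely many irreducible representations occur in $V$. So the restrictions of $\hat f$ and $\hat g$ to centered spheres involve only spherical harmonics of bounded degree. Consequently $F=(\hat f,\hat g)$ has an expansion
\begin{equation}\label{eq:expansion}
F(\xi)=\sum_{a=1}^JP_a(\xi)\,h_a(|\xi|^2),\qquad|\xi|^2>s_0,
\end{equation}
for some $s_0>0$. Here the $P_a$ are non-zero $\C^2$-valued polynomials, and the $h_a$ are complex-valued real-analytic functions on $(s_0,\infty)$. Since $F$ is entire and non-zero, $J\ge1$.

Among all such expansions, with any $s_0$, choose one with the least $J$ and, subject to that, the least $\sum_aL_a$, where $L_a=\deg P_a$. Let $P_a^\circ$ be the homogeneous part of $P_a$ of degree $L_a$. As in the classical reduction of polynomial bases~\cite{Forney}, minimality has two consequences.

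(i) \emph{The $h_a$ are linearly independent over $\C[s]$.} Suppose that $\sum_a\gamma_a(s)h_a(s)=0$ for polynomials $\gamma_a$, with $\gamma_J\ne0$, say. For large $|\xi|$ we then have the shorter expansion
\[
F=\sum_{a<J}\big(\gamma_J(|\xi|^2)P_a-\gamma_a(|\xi|^2)P_J\big)\,(h_a/\gamma_J)(|\xi|^2),
\]
which is impossible. By analyticity, the independence holds on every subinterval.

(ii) \emph{The $P_a^\circ$ are linearly independent on $S^{n-1}$.} Suppose that $\sum_a\gamma_aP_a^\circ=0$ there, with constants $\gamma_a$ not all zero. Splitting into even and odd parts, we may assume that all $L_a$ with $\gamma_a\ne0$ have the same parity. Let $L_b$ be the largest of them, and normalize $\gamma_b=1$. Replace $P_b$ by the polynomial $\sum_a\gamma_a|\xi|^{L_b-L_a}P_a$, and replace $h_a$ by $h_a-\gamma_as^{(L_b-L_a)/2}h_b$ for $a\ne b$. This preserves \eqref{eq:expansion}. The new $P_b$ is zero or has smaller degree, contradicting minimality.

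\paragraph{Step 2: normalization.} Put $v(s)=(s^{L_a/2}h_a(s))_{a\le J}$. This vector is non-zero outside a discrete set. Choose $s_l\to\infty$ such that $v(s_l)/|v(s_l)|$ converges to a unit vector $w$. By \eqref{eq:expansion},
\[
\frac{F(\sqrt{s_l}\,\omega)}{|v(s_l)|}\longrightarrow\sum_aw_aP_a^\circ(\omega)=:(f_\infty(\omega),g_\infty(\omega))
\]
uniformly on $S^{n-1}$. The limit is non-zero by (ii). By \eqref{eq:power}, therefore,
\[
Q:=\int_{S^{n-1}}|f_\infty|^2=\int_{S^{n-1}}|g_\infty|^2>0.
\]

\paragraph{Step 3: separation of variables.} Fix $k\ne0$, and let $\Omega$ be the set where both $s=|\xi|^2$ and $s'=|\xi-k|^2$ exceed $s_0$. We claim that if
\begin{equation}\label{eq:Eab}
\sum_{a,b}E_{ab}(\xi)\,h_a(|\xi|^2)\,\overline{h_b(|\xi-k|^2)}
\end{equation}
vanishes on $\Omega$, with polynomials $E_{ab}$, then all the $E_{ab}$ are zero.

Restrict to a plane $\xi=\alpha k+\beta\omega$, where $\omega\perp k$ is a unit vector. Write $E_{ab}=E^0_{ab}(\alpha,\beta^2)+\beta E^1_{ab}(\alpha,\beta^2)$. On this plane,
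\[
s=\alpha^2|k|^2+\beta^2,\qquad s'=s+(1-2\alpha)|k|^2.
\]
Both are even in $\beta$, so the sums formed with $E^0$ and with $E^1$ vanish separately. Moreover, $\alpha$ and $\beta^2$ are polynomials in $(s,s')$, and $(s,s')$ covers an open rectangle. On that rectangle we obtain identities $\sum_{a,b}\tilde E_{ab}(s,s')h_a(s)\overline{h_b(s')}=0$ with polynomial coefficients. Applying (i) in $s$, and then the conjugate of (i) in $s'$, gives $\tilde E_{ab}=0$. So each $E_{ab}$ vanishes on the plane. These planes cover $\R^n$, which proves the claim.

\paragraph{Step 4: the marker.} Let $\mathcal E$ be the finite-dimensional space of functions \eqref{eq:Eab} on $\Omega$ with $\deg E_{ab}\le L_a+L_b$. Let $E^\circ_{ab}$ be the homogeneous part of $E_{ab}$ of degree $L_a+L_b$. By Step 3, the expression
\[
\frac1Q\sum_{a,b}w_a\overline{w_b}\int_{S^{n-1}}E_{ab}^\circ
\]
defines a linear functional on $\mathcal E$. Point evaluations span the dual of any finite-dimensional space of functions, so this functional is a finite combination of evaluations at points $\xi_i$, with coefficients $c_i$.

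Let $u=f_\cR$, and let $p_a$ and $p_a^\circ$ be the first components of $P_a$ and $P_a^\circ$. Since $u$ is real, $\hat u(\xi)\hat u(k-\xi)=\hat u(\xi)\overline{\hat u(\xi-k)}$. This function belongs to $\mathcal E$, with
\[
E_{ab}(\xi)=p_a(\cR^{-1}\xi)\,\overline{p_b(\cR^{-1}(\xi-k))},\qquad
E^\circ_{ab}(\xi)=p^\circ_a(\cR^{-1}\xi)\,\overline{p^\circ_b(\cR^{-1}\xi)}.
\]
The functional takes the value $Q^{-1}\int|f_\infty(\cR^{-1}\omega)|^2d\omega=1$ on it. The same computation with second components applies to $u=g_\cR$. \qed

\subsection{Proof of Theorem~\ref{thm:auto}}

Equality of $A^{(2)}$ means that $\E|\hat f_\cR(\xi)|^2=\E|\hat g_{\cR'}(\xi)|^2$ for all $\xi$, where $\cR'\sim\rho'$. Integrating over spheres gives \eqref{eq:power}. In particular, if one of $f,g$ is zero then so is the other, and there is nothing to prove.

Otherwise, fix $k_1,\dots,k_j$ with $k:=-\sum_ak_a\ne0$. Multiply \eqref{eq:marker} by $\prod_a\hat u(k_a)$ and average over rotations. This gives
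\[
\hat M^{(j)}_\theta(k_1,\dots,k_j)=\sum_ic_i\,\hat M_\theta^{(j+2)}(k_1,\dots,k_j,\xi_i,k-\xi_i),
\]
and the same identity for $\theta'$. The arguments on the right sum to zero, so the right sides for $\theta$ and $\theta'$ agree. The case $k=0$ follows by continuity. \qed

\subsection{Proof of Theorem~\ref{thm:trans}}

We have $\hat T^{(j)}_{\theta,\mu}=\hat\mu(k_1+\dots+k_j)\,\hat M^{(j)}_\theta$. The hypothesis therefore reads
\[
\hat\mu(k)\,\E\,\hat f_\cR(\xi)\hat f_\cR(k-\xi)=\hat\mu'(k)\,\E\,\hat g_{\cR'}(\xi)\hat g_{\cR'}(k-\xi)\qquad\text{for all }k,\xi.
\]
Taking $k=0$ gives \eqref{eq:power}, so $f$ and $g$ are both zero or both non-zero. In the latter case, \eqref{eq:marker} gives $\hat\mu(k)=\hat\mu'(k)$ for all $k\ne0$, and hence $\mu=\mu'$. Since $\hat\mu\neq0$ near the origin, equality of $T^{(j)}$ then forces the entire functions $\hat M^{(j)}_\theta$ and $\hat M^{(j)}_{\theta'}$ to agree near the origin, and hence everywhere. \qed

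\section{Statistical preliminaries}\label{app:prelim}

\subsection{Gaussian expansions}

Put $\eps=1/\sigma\le1$ and $Y=\eps y=\eps X+W$, where $X$ is the noiseless observation. Let $P_*$ be the law of $Y$ when $X=0$. Let $I_j(F)$ be the multiple Wiener--It\^o integral of $F\in L^2(\cD^j)$, regarded as a function of $Y$. For a function $T$ of $Y$, the notation $T=O_*(a)$ means that $\|T\|_{L^p(P_*)}\le C_pa$ for every finite $p$. Such bounds multiply, by H\"older's inequality, and can be averaged, by Minkowski's inequality.

If the signal is a random $Z\in L^2(\cD)$ of bounded norm, the likelihood ratio with respect to $P_*$ is
\begin{equation}\label{eq:LR}
L_Z=\E_Z\exp\Big(\eps I_1(Z)-\tfrac{\eps^2}2\|Z\|^2\Big)=\sum_{j\ge0}\frac{\eps^j}{j!}\,I_j(\E Z^{\otimes j}).
\end{equation}
We use the following standard facts; see \cite{Janson}.
\begin{itemize}
\item[(G1)] For $p\ge2$, hypercontractivity gives $\|I_j(F)\|_{L^p(P_*)}\le(p-1)^{j/2}\sqrt{j!}\,\|F\|$. Hence the terms of \eqref{eq:LR} with $j\ge r$ sum to $O_*(\eps^r)$.
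\item[(G2)] By Jensen's inequality, $L_Z$ and $1/L_Z$ are $O_*(1)$.
\item[(G3)] Suppose that $T=O_*(a)$ depends only on the restriction of $Y$ to a set on which the deterministic signal $X$ has bounded norm. By (G2) and Cauchy--Schwarz, $\|T\|_p\le C_p'a$ also in the presence of $X$.
\item[(G4)] In the presence of a deterministic signal $X$, we have $\E I_j(F)=\eps^j\langle X^{\otimes j},F\rangle$.
\end{itemize}

\subsection{Minimum distance estimation}

\begin{lem}\label{lem:mindist}
Let $\mathcal N$ be a compact metric space, let $\tau_1,\tau_2,\dots$ be continuous functions on $\Theta\times\mathcal N$, and let $\tilde\tau_1,\tilde\tau_2,\dots$ be statistics. There is an estimator that is consistent at every $\theta$ with the following two properties.
\begin{enumerate}
\item For each admissible sequence of nuisance parameters there are $\nu_N\in\mathcal N$ such that $\tilde\tau_i-\tau_i(\theta,\nu_N)\to0$ in probability for every $i$.
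\item $\tau(\theta,\nu)\ne\tau(\theta',\nu')$ for all competitors $\theta'\in\Theta$ and all $\nu,\nu'\in\mathcal N$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D(a,b)=\sum_i2^{-i}\min\{1,|a_i-b_i|\}$. Let $(\tilde\theta,\tilde\nu)$ be the first point of a fixed dense sequence that minimizes $D(\tilde\tau,\tau(\cdot))$ to within $1/N$. Then
\[
D\big(\tau(\tilde\theta,\tilde\nu),\tau(\theta,\nu_N)\big)\le2D\big(\tilde\tau,\tau(\theta,\nu_N)\big)+1/N\to0
\]
in probability. By compactness and property 2, the left side is bounded below when the signal of $\tilde\theta$ is at least a fixed distance from the orbit of $f$. So this distance tends to zero in probability. Since it is bounded, it also tends to zero in mean square.
\end{proof}

\section{Proof of Theorem~\ref{thm:SE}}\label{app:SE}

\paragraph{Achievability.} Fix $r_0$. For each $j\le r_0$, let $F$ run over a countable dense subset of $L^2(\cD^j)$. Consider the statistics
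\[
\frac{\sigma^j}N\sum_{i=1}^NI_j(F)(y_i/\sigma).
\]
By (G4), the mean is $\langle T^{(j)}_{\theta,\mu},F\rangle$, which is continuous in $(\theta,\mu)$. By (G1) and (G3), the variance is $O(\sigma^{2j}/N)$, uniformly in $\mu$. Apply Lemma~\ref{lem:mindist} with $\mathcal N=\mathcal P(K)$. If $\ds(\theta)\le r_0$, property 2 follows from Theorem~\ref{thm:trans} when $r_0\ge2$, and from the definition of $\ds$ when $r_0=1$.

\paragraph{Necessity.} This is the usual moment-matching argument~\cite{APS,Bandeira}. Let $r=\ds(\theta)$. There are a competitor $\theta'$ and distributions $\mu,\mu'$ such that $T^{(j)}_{\theta,\mu}=T^{(j)}_{\theta',\mu'}$ for $j<r$. Indeed, if $r=d$ we use the minimality of $d$ and any $\mu=\mu'$, and otherwise we use the definition of $\ds$.

Let $L$ and $L'$ be the two likelihood ratios \eqref{eq:LR} of one observation. By (G1) and (G2), the $\chi^2$-divergence is $\int(L'-L)^2L^{-1}dP_*\le C\eps^{2r}$. The laws $P$ and $P'$ of $N$ observations thus satisfy
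\[
P'(E)^2\le(1+C\eps^{2r})^NP(E)\qquad\text{for every event }E.
\]
Let $E$ be the event that the estimate is closer to the orbit of $g$ than to that of $f$. Consistency at both parameters would give $P(E)\to0$ and $P'(E)\to1$. This is impossible when $N\eps^{2r}$ is bounded. \qed

\section{Proofs for multi-target detection}\label{app:MTD}

\subsection{Proof of Theorem~\ref{thm:MTD}(a)}

It suffices to treat the windowed version. Fix $r\ge3$, and assume that $N/\sigma^{2r}\to\infty$.

\paragraph{Step 1: the nuisance space.} Let $N'$ be the number of centers in $\cD$. Summing over these centers, put
\[
\kappa_N=\frac1{N'}\sum_{i\ne i'}\delta_{x_{i'}-x_i}.
\]
There are constants $C_0,C_1$, depending only on $n,R,\lambda$, such that for large $N$ the measure $\kappa=\kappa_N$ has the following properties.
\begin{itemize}
\item[(K1)] $\kappa(\{|u|<4R\})=0$, and every open unit ball has mass at most $C_0$.
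\item[(K2)] $\delta_0+\kappa$ is positive definite.
\item[(K3)] $\kappa(\{|u|\le C_1\})\ge1/2$.
\end{itemize}
Property (K1) follows from separation. Property (K2) holds because the Fourier transform of $\delta_0+\kappa_N$ is $|\sum_le^{-ik\cdot x_l}|^2/N'$. For (K3), tile $\cD$ by at most $N'/2$ cubes of bounded diameter. At least half of the centers then share their cube with another center.

Let $\mathcal N$ be the set of all positive Radon measures satisfying (K1)--(K3). It is compact and metrizable in the vague topology.

\paragraph{Step 2: the statistics.} Let $\mathcal C_j$ be the set of $z\in(\R^n)^j$ whose points are at mutual distances less than $2R$. For $0\le j<r$, let $\Phi(z_0,z)$ be an $L^2$ function with bounded support in $\R^n\times\mathcal C_j$. Define
\[
\tilde\tau_\Phi=\frac{\sigma^{j+1}}N\int I_{j+1}\big(\Phi(\cdot-t)\big)\,dt,
\]
integrating over those $t$ for which the shifted support lies in $\cD^{j+1}$. By (G1) and (G3), the integrand has bounded second moment. Its values at points farther apart than a constant are independent. Hence $\operatorname{Var}\tilde\tau_\Phi=O(\sigma^{2j+2}/N)\to0$.

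The supports of distinct copies are at least $2R$ apart. So if $z\in\mathcal C_j$, the product $X(z_1)\cdots X(z_j)$ involves only one copy. The point $z_0$ may lie in that copy or in another one. On $\R^n\times\mathcal C_j$ we therefore have
\[
\E X^{\otimes(j+1)}(z_0,z)=\sum_iM_\theta^{(j+1)}\big((z_0,z)-x_i\big)+\sum_{i\ne i'}m_\theta(z_0-x_{i'})\,M_\theta^{(j)}(z-x_i),
\]
where the second sum is absent if $j=0$. Only $O(N^{1-1/n})$ centers lie within a bounded distance of $\partial\cD$, and each contributes $O(1)$ to the integral. By (G4), $\E\tilde\tau_\Phi=\tau_\Phi(\theta,\kappa_N)+o(1)$, where
\begin{equation}\label{eq:tau}
\tau_\Phi(\theta,\kappa)=\langle A_\theta^{(j+1)},\Phi\rangle+\iiint(m_\theta*\kappa)(z_0+t)\,M_\theta^{(j)}(z+t)\,\Phi(z_0,z)\,dt\,dz_0\,dz.
\end{equation}
Again the second term is absent if $j=0$. That term is the integral against $\kappa$ of a continuous function with support in a fixed compact set, and this function depends continuously on $\theta$ in the uniform norm. So $\tau_\Phi$ is continuous on $\Theta\times\mathcal N$.

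For each $j$ and each integer bound on the support, we use a countable dense family of $\Phi$. This gives property 1 of Lemma~\ref{lem:mindist}.

\paragraph{Step 3: identifiability.} Suppose that $\tau_\Phi(\theta,\kappa)=\tau_\Phi(\theta',\kappa')$ on these families, and hence for all $\Phi$ as in Step 2. We show that the quantities \eqref{eq:list} agree, with $q=q(\theta)$. This gives property 2 whenever $\dm(\theta)\le r$.

By (K1), the second term of \eqref{eq:tau} vanishes when $\Phi$ is supported in $\mathcal C_{j+1}$. The autocorrelation $A^{(j+1)}$ vanishes almost everywhere outside $\mathcal C_{j+1}$. Hence $A^{(1)},\dots,A^{(r)}$ agree. By Theorem~\ref{thm:auto}, so do $M^{(1)},\dots,M^{(r-2)}$. In particular $m_\theta=m_{\theta'}=:m$. If $m=0$, we are done.

Suppose that $m\ne0$. The second terms of \eqref{eq:tau} must also agree. For $1\le j<r$ and $F\in L^2(\cB^j)$, put $G_F(t)=\langle M^{(j)}_\theta(\cdot-t),F\rangle$, and define $G_F'$ likewise from $\theta'$. These functions are continuous and compactly supported. Testing with $\Phi=\phi\otimes F$ gives
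\[
m*G_F*\kappa=m*G_F'*\kappa'.
\]
By (K2) and the Bochner--Schwartz theorem, $\hat\kappa$ is a positive tempered measure minus Lebesgue measure. Let $a$ be the density of its absolutely continuous part, and define $a'$ likewise. Taking Fourier transforms and comparing absolutely continuous parts, we get $\hat m\,\hat G_F\,a=\hat m\,\hat G_F'\,a'$ almost everywhere. A non-zero entire function vanishes only on a null subset of $\R^n$, so
\begin{equation}\label{eq:aa}
\hat G_F\,a=\hat G_F'\,a'\quad\text{almost everywhere.}
\end{equation}
For $j=1$ and $F=m$ we have $G_F=G_F'\ne0$. Thus $a=a'$ almost everywhere.

We claim that $a$ is non-zero on a set of positive measure. If not, $\hat\kappa$ equals its singular part, which is a positive measure. For every real $\phi\in C_c^\infty(\cB)$, property (K1) then gives
\[
0=\int\phi*\check\phi\,d\kappa=(2\pi)^{-n}\int|\hat\phi|^2\,d\hat\kappa.
\]
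At any given frequency, some such $\hat\phi$ is non-zero. So $\hat\kappa=0$, which contradicts (K3).

By the claim and \eqref{eq:aa}, the entire functions $\hat G_F$ and $\hat G_F'$ agree on a set of positive measure, and so are equal. Then $G_F(0)=G_F'(0)$ for all $F$. This says that $M^{(j)}_\theta=M^{(j)}_{\theta'}$ for all $j<r$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

We place a prior on admissible configurations, the same for $\theta$ and $\theta'$, and bound the score along a path between the two resulting laws. Constants may depend on $n,R,\lambda,r,\theta,\theta'$, but not on $N$ or $\sigma$.

\paragraph{Step 1: a random displacement field.} Let $(\zeta_l)_{l\in\Z^n}$ be independent and uniform on $[0,1]^n$. We call them \emph{seeds}. We construct a random field $U:\R^n\to[0,1]^n$ with three properties:
\begin{itemize}
\item $U$ is Lipschitz, with a constant depending only on $n$;
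\item each $U(x)$ is uniform on $[0,1]^n$;
\item $U(x)$ depends only on the seeds with $|x-l|_\infty<2$.
\end{itemize}
Each coordinate of $U$ is built from the corresponding coordinate of the seeds, so we may treat the seeds as scalars. Put
\[
H(x)=\sum_l\min\{1,(2-|x-l|_\infty)_+\}\,\zeta_l,
\]
which is $C$-Lipschitz, and let $G_x$ be the distribution function of $H(x)$. At least one of the weights equals $1$, so $G_x$ is $1$-Lipschitz. Consequently
\[
G_x(u)\le G_{x'}(u+C|x-x'|)\le G_{x'}(u)+C|x-x'|.
\]
The field $U(x)=G_x(H(x))$ has the required properties.

\paragraph{Step 2: the prior.} Fix $\lambda_1\in(\lambda,\lambda_{\max})$ in the enclosed version, and $\lambda_1=\lambda$ in the windowed version. By dilating a denser periodic set, we obtain an $\ell\Z^n$-periodic set $\mathcal Z$ of density $\lambda_1$ whose minimum distance exceeds $4R$. For $z\in\mathcal Z$, put
\[
x_z=z+\ell\,U(\eta z).
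\]
Since $|x_z-x_{z'}|\ge(1-C\ell\eta)|z-z'|$, the minimum distance still exceeds $4R$ if $\eta>0$ is a small constant. We keep $x_z$ when $b_z=1$. The indicators $b_z$ are independent of the seeds, have means $\pi_z$, and are chosen as follows.

In the windowed version, $b_z=1$ if $z$ is within distance $R+\ell\sqrt n$ of $\cD$, and $b_z=0$ otherwise.

In the enclosed version, list the points of $\mathcal Z$ by non-decreasing sup-norm. Fix $0<\gamma<1$ with $(1+\gamma)\lambda<\lambda_1$, and let $N_0=\lfloor\gamma N\rfloor$. Keep the first $N-N_0$ points, and discard all points after the first $N+N_0$. Among the $2N_0$ points in between, the $i$-th has
\[
\pi_z=1-\frac i{2N_0+1}.
\]
Pair the $i$-th with the $(2N_0+1-i)$-th. Their probabilities sum to one, so an independent biased \emph{coin} for each pair can keep exactly one of the two. Exactly $N$ points are kept.

The number of points of $\mathcal Z$ with sup-norm at most $t$ is $\lambda_1(2t)^n+O(t^{n-1})$. By the choice of $\gamma$, all the copies therefore lie inside $\cD$ for large $N$. The same count shows that $|\pi_z-\pi_{z'}|=O(N^{-1/n})$ when $|z-z'|$ is bounded.

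In both versions, every realization is admissible, and the intensity of the kept points is
\[
\Lambda(x)=\ell^{-n}\sum_z\pi_z\,\mathbf 1\{x\in z+[0,\ell)^n\}.
\]
Every $x$ lies in exactly $\lambda_1\ell^n$ of these cubes. Hence
\begin{equation}\label{eq:flat}
|\Lambda(x)-\Lambda(x')|\le C\delta\qquad\text{if }x'\in\cD\text{ and }|x-x'|\le R,
\end{equation}
where $\delta=N^{-1/n}$ in the enclosed version and $\delta=0$ in the windowed version. From now on, $z$ ranges over the $O(N)$ points with $\pi_z>0$.

\paragraph{Step 3: the score.} For $s\in[0,1]$, let $P_s$ be the law of $Y$ when the centers follow the prior and each copy is drawn independently from $(1-s)\,\mathrm{Law}(f_\cR)+s\,\mathrm{Law}(g_{\cR'})$. Let $L_s(x)=(1-s)L_0(x)+sL_1(x)$ be the likelihood ratio \eqref{eq:LR} of one such copy, centered at $x$ and restricted to $\cD$.

The copies have disjoint supports. So, given the seeds and coins, the likelihood ratio of $Y$ is $\prod_zL_s(x_z)^{b_z}$. The score $S_s=\partial_s\log(dP_s/dP_*)$ is therefore
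\[
S_s=\E_s\Big[\sum_zb_z\psi(x_z)\,\Big|\,Y\Big],\qquad\psi(x)=\frac{L_1(x)-L_0(x)}{L_s(x)},
\]
and it has mean zero.

Put $\Delta_j=M^{(j)}_{\theta'}-M^{(j)}_\theta$. The hypotheses, with (G1) and (G2), give
\begin{equation}\label{eq:sizes}
L_s(x)-1=O_*(\eps^q),\qquad L_1(x)-L_0(x)=O_*(\eps^{r-q}),\qquad\psi(x)=O_*(\eps^{r-q}),
\end{equation}
uniformly in $s$ and $x$. Since $\psi=(L_1-L_0)+(L_1-L_0)(1-L_s)/L_s$, it follows that
\begin{equation}\label{eq:psi}
\psi(x)=\sum_{j=r-q}^{r-1}\frac{\eps^j}{j!}\,I_j\big(\mathbf 1_{\cD^j}\Delta_j(\cdot-x)\big)+O_*(\eps^r).
\end{equation}

Let $\Xi_z$ be the set of seeds and coins on which $(b_z,x_z)$ depends. Let $\E_z$ denote integration over $\Xi_z$ under the prior, with $Y$ and all the other variables held fixed. Put $c_z=b_z\psi(x_z)-\E_z[b_z\psi(x_z)]$. Then
\begin{equation}\label{eq:split}
S_s=\int\Lambda(x)\psi(x)\,dx+\E_s\Big[\sum_zc_z\,\Big|\,Y\Big].
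\end{equation}

\paragraph{Step 4: local sums.} Under $P_s$, everything is generated by independent \emph{inputs}: the seeds, the coins, the random copies attached to the points $z$, and the noise on unit cubes. Call a family of $O(N)$ random variables \emph{local of size $\beta$} if the following hold:
\begin{itemize}
\item each member depends on boundedly many inputs;
\item each input affects boundedly many members;
\item each member has $L^p$ norm at most $C_p\beta$, for every finite $p$.
\end{itemize}
For such a family $(X_i)$ and even $p$, we have
\begin{equation}\label{eq:rosenthal}
\Big\|\sum_i(X_i-\E X_i)\Big\|_p\le\big(C\sqrt p+C_p'N^{-1/p}\big)\sqrt N\,\beta,
\end{equation}
where $C$ does not depend on $p$.

To prove this Rosenthal-type bound, split the family into boundedly many subfamilies of independent variables. For each subfamily, expand the $p$-th moment of the centered sum. Terms in which some index occurs only once vanish. Terms in which every index occurs exactly twice contribute at most $(p-1)!!\,(CN\beta^2)^{p/2}$. All remaining terms involve at most $p/2-1$ distinct indices, and contribute $O_p(N^{p/2-1}\beta^p)$.

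Below, each variable we consider depends on $Y$ only within boundedly many unit cubes. Conditionally on the seeds, coins and copies, (G3) then converts its $O_*$ bound into an $L^p$ bound under $P_s$.

\paragraph{Step 5: the first term of \eqref{eq:split}.} Insert \eqref{eq:psi}. The remainder, integrated over the $O(N)$ unit cubes that meet the support of $\Lambda$, gives a local family of size $\eps^r$.

The $j$-th main term is $\eps^jI_j(\mathbf 1_{\cD^j}F_j)/j!$, where
\[
F_j(w)=\int\Lambda(x)\,\Delta_j(w-x)\,dx=\int\big(\Lambda(x)-\Lambda(w_1)\big)\,\Delta_j(w-x)\,dx.
\]
The second equality is where we use $A^{(j)}_\theta=A^{(j)}_{\theta'}$. Cut $\mathbf 1_{\cD^j}F_j$ into $O(N)$ pieces according to the unit cube containing $w_1$. Each piece has support of bounded diameter. By \eqref{eq:flat} and Minkowski's inequality, it has $L^2$ norm $O(\delta)$. By (G1), the $j$-th main term is the sum of a local family of size $\delta\eps^{r-q}$.

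\paragraph{Step 6: the second term of \eqref{eq:split}.} Let $J_z$ consist of $z$ and all $z'$ such that $\Xi_{z'}$ meets $\Xi_z$. These sets have bounded size. Color the points $z$ with boundedly many colors so that, within each color, the sets $J_z$ are pairwise disjoint.

Fix a color, and let $\mathcal G$ be generated by the seeds and coins that belong to no $\Xi_z$ of this color. No factor of $\prod_{z'}L_s(x_{z'})^{b_{z'}}$ depends on two different blocks $\Xi_z$ of this color. So the posterior given $Y$ and $\mathcal G$ factorizes over these blocks. With $\Pi_z=\prod_{z'\in J_z}L_s(x_{z'})^{b_{z'}}$, we obtain
\[
Z_z:=\E_s[c_z\mid Y,\mathcal G]=\frac{\E_z[c_z\Pi_z]}{\E_z\Pi_z}=\frac{\E_z[c_z(\Pi_z-1)]}{\E_z\Pi_z},
\]
where the last step uses $\E_zc_z=0$.

By \eqref{eq:sizes}, $c_z=O_*(\eps^{r-q})$ and $\Pi_z-1=O_*(\eps^q)$. Also $1/\E_z\Pi_z\le\E_z\Pi_z^{-1}=O_*(1)$. Hence $Z_z=O_*(\eps^r)$, uniformly in the conditioning variables.

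The variable $Z_z$ depends only on the sets $\Xi_{z'}$ with $z'\in J_z$, and on $Y$ within a bounded distance of $J_z$. So the $Z_z$ form a local family of size $\eps^r$. The contribution of this color to \eqref{eq:split} is $\E_s[\sum_zZ_z\mid Y]$. Conditional expectation is a contraction in $L^p$, so the centered contribution satisfies the bound \eqref{eq:rosenthal}.

\paragraph{Step 7: conclusion.} Since $S_s$ has mean zero, it equals the sum of the centered versions of the boundedly many terms in Steps 5 and 6. For even $p$, this gives
\[
\sup_s\|S_s\|_{L^p(P_s)}\le\big(C\sqrt p+C_p'N^{-1/p}\big)\sqrt N\,\big(\eps^r+\delta\eps^{r-q}\big).
\]
By hypothesis, $\sqrt N(\eps^r+\delta\eps^{r-q})$ is bounded. For any event $E$, H\"older's inequality gives $|\partial_sP_s(E)|\le\|S_s\|_p\,P_s(E)^{1-1/p}$. Integrating in $s$,
\[
\big|P_1(E)^{1/p}-P_0(E)^{1/p}\big|\le\frac1p\sup_s\|S_s\|_p\le\frac{C'}{\sqrt p}+o(1),
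\]
with $C'$ independent of $p$. Fix an even $p>4C'^2$. Then no sequence of events can satisfy $P_0(E)\to0$ and $P_1(E)\to1$.

If an estimator were consistent at $\theta$ and $\theta'$, its two risks would tend to zero uniformly over the support of the prior. The event that the estimate is closer to the orbit of $g$ than to that of $f$ would then be such a sequence. \qed

\subsection{Proof of Theorem~\ref{thm:MTD}(b)}

Let $r=\dm(\theta)$. Suppose first that $r=d$. Fix any admissible sequence of configurations. The observation can be simulated from $O(N)$ samples of the rotation-only problem and independent noise, as in \cite{BKB}. So the necessity of $d$ follows from Appendix~\ref{app:SE}.

Suppose now that $r>d$. The hypothesis gives $r\ge4$. By the minimality of $r$, some competitor has the same $A^{(j)}$ for $j<r$ and the same $M^{(j)}$ for $j<r-q$. Since $r-q\ge2$, it has the same mean. Hence Proposition~\ref{prop:lower} applies. When $N=O(\sigma^{2r})$, condition \eqref{eq:boundary} holds if $r(1-2/n)\le r-q$, that is, if $qn\le2r$. For $n\le4$ we have $qn\le8\le2r$. \qed

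\subsection{Proofs of Proposition~\ref{prop:examples} and Corollary~\ref{cor:ET}}

Let $\rho$ be Haar measure, and let $g$ be a mirror image of $f$. For every reflection $S$, we have $\hat M^{(j)}_g(k_1,\dots,k_j)=\hat M^{(j)}_f(Sk_1,\dots,Sk_j)$. If the $k_a$ lie in a hyperplane, we can choose $S$ to fix them all. Therefore
\begin{equation}\label{eq:mirror}
M^{(j)}_f=M^{(j)}_g\quad(j<n),\qquad A^{(j)}_f=A^{(j)}_g\quad(j\le n).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:ET}]
The first statement is Theorem~\ref{thm:SE}. If $f$ is chiral and $\int f\ne0$, then $q=1$, so $\dm\le4$. By \eqref{eq:mirror}, $\dm\ge4$. Apply Theorem~\ref{thm:MTD}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
The invariants $c$, $\langle v_a,v_b\rangle$ and $\det(v_1,\dots,v_n)$ determine the orbit, and have degree at most $n$. The mirror image $g$ has the opposite determinant, so it is a competitor. By \eqref{eq:mirror}, $d=n$. Theorem~\ref{thm:MTD}(a) gives both upper bounds.

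If $c\ne0$, the lower bound follows from \eqref{eq:mirror} and Proposition~\ref{prop:lower}, with $q=1$ and $r=n+1$.

If $c=0$, then $f$ is odd and $m=0$. We claim that $M_f^{(n+1)}=M_g^{(n+1)}$. For odd $n$, the function $-f=\check f$ lies in the orbit of $g$, and $n+1$ is even. For even $n$, the function $-f$ is a rotation of $f$, and likewise for $g$, so all odd moments vanish. This proves the claim. Proposition~\ref{prop:lower} now applies with $q=2$ and $r=n+2$.

In both cases $qn\le2r$, so \eqref{eq:boundary} holds.
\end{proof}

\begin{remark}\label{rem:cross}
Let $\phi_1,\dots,\phi_n$ be linearly independent smooth radial functions supported in $\cB$. Put $f=\phi_1+\sum_a\partial_{v_a}\phi_a$, with $\det(v_1,\dots,v_n)\ne0$. This has the form \eqref{eq:example} with $c\neq0$, and $\hat f(k)=\hat\phi_1(k)+i\sum_a\langle v_a,k\rangle\hat\phi_a(k)$.

Expand $\hat M^{(n+1)}(k_0,\dots,k_n)$ according to the number of factors $\langle\cR v_a,k_l\rangle$. By the arguments above, only terms with exactly $n$ such factors can change under reflection. The reflection-odd part of $\E\prod_{l=1}^n\langle\cR v_{a_l},k_l\rangle$ is a fixed multiple of $\det(v_{a_1},\dots,v_{a_n})\det(k_1,\dots,k_n)$. So $\hat M_f^{(n+1)}-\hat M_g^{(n+1)}$ is a multiple of
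\[
\sum_{\pi}\hat\phi_1(k_{\pi(0)})\,\hat\phi_1(k_{\pi(1)})\,\hat\phi_2(k_{\pi(2)})\cdots\hat\phi_n(k_{\pi(n)})\,\det(k_{\pi(1)},\dots,k_{\pi(n)}),
\]
where $\pi$ runs over the permutations of $\{0,\dots,n\}$. When $\sum_lk_l=0$, exchanging $\pi(0)$ and $\pi(1)$ changes the sign of a term, so the sum vanishes. Thus $f$ and its mirror image have the same autocorrelations up to order $d+1$, although $\omega(\sigma^{2d+2})$ copies suffice to tell them apart.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aperiodic} E.~Abbe, T.~Bendory, W.~Leeb, J.~M.~Pereira, N.~Sharon and A.~Singer. Multireference alignment is easier with an aperiodic translation distribution. \emph{IEEE Trans. Inform. Theory} 65 (2019), 3565--3584.

\bibitem{APS} E.~Abbe, J.~M.~Pereira and A.~Singer. Estimation in the group action channel. \emph{IEEE International Symposium on Information Theory} (2018), 561--565.

\bibitem{Abraham} K.~Abraham, A.~Balanov, T.~Bendory and C.~Esteve-Yag\"ue. Sample complexity analysis of multi-target detection via Markovian and hard-core multi-reference alignment. arXiv:2510.17775.

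\bibitem{BBE} A.~Balanov, T.~Bendory and D.~Edidin. Orbit recovery under the rigid motions group. arXiv:2512.07405.

\bibitem{BKB} A.~Balanov, S.~Kreymer and T.~Bendory. A note on the sample complexity of multi-target detection. arXiv:2501.11980.

\bibitem{Bandeira} A.~S.~Bandeira, B.~Blum-Smith, J.~Kileel, J.~Niles-Weed, A.~Perry and A.~S.~Wein. Estimation under group actions: recovering orbits from invariants. \emph{Appl. Comput. Harmon. Anal.} 66 (2023).

\bibitem{MTD19} T.~Bendory, N.~Boumal, W.~Leeb, E.~Levin and A.~Singer. Multi-target detection with application to cryo-electron microscopy. arXiv:1903.06022.

\bibitem{BEKK} T.~Bendory, D.~Edidin, J.~Katz and S.~Kreymer. Orbit recovery for spherical functions. arXiv:2508.02674.

\bibitem{MTDrot} T.~Bendory, T.-Y.~Lan, N.~F.~Marshall, I.~Rukshin and A.~Singer. Multi-target detection with rotations. arXiv:2101.07709.

\bibitem{Forney} G.~D.~Forney. Minimal bases of rational vector spaces, with applications to multivariable linear systems. \emph{SIAM J. Control} 13 (1975).

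\bibitem{HKL} A.~B.~Harris, R.~D.~Kamien and T.~C.~Lubensky. Molecular chirality and chiral parameters. \emph{Rev. Mod. Phys.} 71 (1999), 1745.

\bibitem{Janson} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{KB} S.~Kreymer and T.~Bendory. Two-dimensional multi-target detection: an autocorrelation analysis approach. \emph{IEEE Trans. Signal Process.} 70 (2022).

\bibitem{Lan} T.-Y.~Lan, T.~Bendory, N.~Boumal and A.~Singer. Multi-target detection with an arbitrary spacing distribution. \emph{IEEE Trans. Signal Process.} 68 (2020).

\bibitem{Little} A.~Little, D.~Sanz-Alonso, M.~Sweeney and R.~Yang. Functional multi-target detection via bispectrum inversion. arXiv:2605.31579.

\bibitem{Shi} Y.~Shi, A.~Singer, Y.~Wang and A.~Zhang. Ab-initio cryo-EM reconstruction from moments of denoised images. arXiv:2611.25525.

\bibitem{Zhang} A.~Zhang, O.~Mickelin and A.~Singer. Image moment estimation for crowded datasets. arXiv:2610.22840.

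\end{thebibliography}

\end{document}
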